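\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\T}{{\sf T}}
\newcommand{\N}{{\sf N}}
\newcommand{\Seg}{{\mathcal S}}
\DeclareMathOperator{\wt}{{\tt wt}}

\begin{document}
\pagestyle{plain}

\title{Generators and relations for the stable $K$-theory of Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the conjecture of [A.~Buch '02] that each stable Grothendieck polynomial $G_\lambda$ is a polynomial in those indexed by the rectangles inside $\lambda$. We also find all relations: the ring spanned by the $G_\lambda$ is the coordinate ring of infinite matrices of rank at most one. Both results hold torus-equivariantly. They come from a determinantal formula, which we establish by the recurrence method of [O.~Pechenik-A.~Yong '17]. For the maximal orthogonal and Lagrangian Grassmannians, we show that the analogous non-equivariant rings are a polynomial ring and its second Veronese subring.
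\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

\subsection{Overview}
Let $X={\rm Gr}_k(\C^n)$. Its Grothendieck ring $K(X)$ has a basis of Schubert structure sheaves $[{\mathcal O}_{X_\lambda}]$, one for each Young diagram $\lambda\subseteq k\times(n-k)$. These classes are represented, for all $k$ and $n$ at once, by the {\bf stable Grothendieck polynomials} $G_\lambda$ of S.~Fomin-A.~N.~Kirillov \cite{FK}. Each $G_\lambda$ is a symmetric power series in $x_1,x_2,\ldots$ whose lowest term is the Schur function $s_\lambda$. A.~Buch's Littlewood-Richardson rule \cite{Buch} shows that $G_\lambda G_\mu$ is a \emph{finite} linear combination of $G_\nu$'s. Hence
\[\Gamma:=\bigoplus_\lambda \Z\, G_\lambda\]
is a ring, and indeed a bialgebra. Every $K(X)$ is a quotient of it.

In cohomology the corresponding object is the ring of symmetric functions. By the Jacobi-Trudi identity, it is a polynomial ring in the one-row classes. The algebraic structure of $\Gamma$ is much less evident. The last section of \cite{Buch} proposes the following; the lettering is ours.

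\begin{conjecture}[A.~Buch]\label{conj:Buch}\
\begin{itemize}
\item[(A)] Each $G_\lambda$ is a polynomial in the $G_\rho$, where $\rho$ ranges over the rectangles contained in $\lambda$.
\item[(B)] The elements $\ldots,G_{(1,1,1)},G_{(1,1)},G_{(1)},G_{(2)},G_{(3)},\ldots$ are algebraically independent.
\item[(C)] These elements and $(1-G_{(1)})^{-1}$ generate $\Gamma[(1-G_{(1)})^{-1}]$.
\end{itemize}
\end{conjecture}

Rectangles index the Schubert varieties that are defined by a single rank condition. So (A) asks for a polynomial, independent of $k$ and $n$, that expresses any Schubert class through the Thom-Porteous classes of the rank conditions it satisfies.

Here is the closest earlier work. C.~Lenart \cite{Lenart} gave a Jacobi-Trudi formula for $G_\lambda$ in a fixed number of variables. A.~Buch-L.~Mihalcea \cite{BM} gave a Giambelli formula in the one-row classes of a fixed Grassmannian. Stable determinantal formulas are due to T.~Hudson-T.~Ikeda-T.~Matsumura-H.~Naruse \cite{HIMN} and D.~Yeliussizov \cite{Y17}. When written in terms of one-row or one-column classes, these involve infinite sums or division by $1-G_{(1)}$. Neither operation is available in $\Gamma$. Such formulas bear on (B) and (C), which are the easier parts, but they do not yield (A). D.~Yeliussizov \cite{Y20} studied the positive specializations of $\Gamma$, and E.~Marberg \cite{Marberg} those of its shifted analogues. To our knowledge, (A) has remained open and no presentation of $\Gamma$ was known.

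This paper proves Conjecture~\ref{conj:Buch} and gives a presentation of $\Gamma$ (Theorem~\ref{thm:main}). It does the same for the torus-equivariant version of $\Gamma$.

Our method is the one by which O.~Pechenik-A.~Yong \cite{PY} proved their rule for $K_\T(X)$. One passes to equivariant $K$-theory, where the Chevalley formula gives a recurrence with a unique solution, and checks that a candidate satisfies it. In cohomology this idea goes back to A.~Molev-B.~Sagan \cite{MS} and A.~Knutson-T.~Tao \cite{KT}. The candidate of \cite{PY} is a sum over genomic tableaux. Ours is a determinant of the form $\det(1-C)$, where the entries of $C$ are linear in those of a rank one matrix. For square shapes it is a finite analogue of the Toeplitz determinant identity of J.~Geronimo-K.~Case \cite{GC} and A.~Borodin-A.~Okounkov \cite{BO}.

\subsection{The equivariant ring}\label{sec:equivariant}
Let $\T$ be the diagonal torus acting on $X$, and let $K_{\lambda,\mu}^\nu$ be the Schubert structure coefficients of $K_\T(X)$. We use the conventions of \cite{PY}, except that their $t_{k+c}$ is our $t_c$. Thus $K_{\lambda,\mu}^\nu$ lies in
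\[R:=\Z[t_c^{\pm1}: c\in\Z].\]

By \cite[Theorem~1.3]{PY}, $K_{\lambda,\mu}^\nu$ is a weighted count of genomic tableaux of shape $\nu/\lambda$ and content $\mu$. With our indexing, the tableaux and their weights do not depend on $k$ or $n$. Such a tableau has at most $|\mu|$ boxes in each row and in each column. Hence, for fixed $\lambda$ and $\mu$, only finitely many $\nu$ occur. We obtain a commutative $R$-algebra
\[\Gamma_\T:=\bigoplus_\lambda R\,\xi_\lambda,\qquad
\xi_\lambda\xi_\mu=\sum_\nu K_{\lambda,\mu}^\nu\,\xi_\nu.\]
It is the span of the Schubert classes of the infinite Grassmannian; cf.~\cite{LLS}. Setting every $t_c=1$ turns $\Gamma_\T$ into $\Gamma$ and $\xi_\lambda$ into $G_\lambda$, since the structure constants of $\Gamma$ are those of the rings $K(X)$ \cite{Buch}.

\subsection{Rank one matrices and the main theorem}\label{sec:maindefs}
Let $b_0,b_1,\ldots$ and $h_0,h_1,\ldots$ be indeterminates. The {\bf Segre ring} is
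\[\Seg:=R[m_{ij}: i,j\geq0]\subset R[b_0,b_1,\ldots,h_0,h_1,\ldots],\qquad m_{ij}:=b_ih_j.\]
It is graded by $\deg m_{ij}=1$. Two monomials in the $m_{ij}$ are equal exactly when they have the same multiset of first indices and the same multiset of second indices. So the ideal of relations is generated by the minors $m_{ij}m_{i'j'}-m_{ij'}m_{i'j}$. We attach $m_{ij}$ to the box in row $i+1$ and column $j+1$. Let $\Seg_\lambda$ be the $R$-subalgebra generated by the $m_{ij}$ attached to boxes of $\lambda$.

Define rational functions $P_d(w)$, for $d\in\Z$, by $P_0=1$ and $P_d=(1-t_dw)P_{d-1}$. That is,
\[P_d=\prod_{c=1}^d(1-t_cw)\quad(d\geq0),\qquad
P_d=\prod_{c=d+1}^0(1-t_cw)^{-1}\quad(d<0).\]
Any $\varphi\in R[w][(1-t_cw)^{-1}:c\in\Z]$ has an expansion at $0$, in $R[[w]]$, and an expansion at $\infty$, in $R((w^{-1}))$. Put
\[b(w):=\sum_{i\geq0}b_iw^i,\qquad h(w):=\sum_{j\geq0}h_jw^{-j}.\]
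Let $[h\varphi]_+$ be the polynomial in $w$ obtained by expanding $h(w)\varphi$ at $\infty$ and discarding the negative powers. Define a power series in $w$ by
\[\N(\varphi):=\varphi-b(w)\,[h\varphi]_+,\]
where the first term is expanded at $0$. The operator $\N$ is $R$-linear.

For a sequence $\lambda=(\lambda_1,\ldots,\lambda_\ell)$ of nonnegative integers, set
\begin{equation}\label{eqn:D}
\varphi_p:=w^{p-1}P_{\lambda_p-p},\qquad
D_\lambda:=\det\Bigl([w^{q-1}]\,\N(\varphi_p)\Bigr)_{1\leq p,q\leq\ell}\ \in\ \Seg.
\end{equation}
Here $[w^{q-1}]$ extracts a coefficient. We will often use two properties of $\varphi_p$:
\begin{itemize}
\item[(F.1)] its expansion at $0$ begins with $w^{p-1}$;
\item[(F.2)] its expansion at $\infty$ begins with $\kappa_pw^{\lambda_p-1}$, where $\kappa_p$ is a unit of $R$.
\end{itemize}
If $\lambda_\ell=0$, then $\N(\varphi_\ell)=\varphi_\ell$ by (F.2). By (F.1), the last row of the matrix is then $(0,\ldots,0,1)$. Hence trailing zeros do not affect $D_\lambda$.

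\begin{theorem}[Main Theorem]\label{thm:main}\
\begin{itemize}
\item[(I)] The $R$-linear map $\xi_\lambda\mapsto D_\lambda$ is a ring isomorphism $\Gamma_\T\to\Seg$.
\item[(II)] For each partition $\lambda$ we have $D_\lambda\in\Seg_\lambda$. Moreover, $\Seg_\lambda$ is generated as an $R$-algebra by the $D_\rho$ for rectangles $\rho\subseteq\lambda$.
\end{itemize}
\end{theorem}

In particular, setting every $t_c=1$ gives
\[\Gamma\ \cong\ \Z[m_{ij}:i,j\geq0]\,/\,(2\times2\text{ minors}).\]

\begin{example}\label{exa:small}
For $\lambda=(2)$ we have $\varphi_1=1-t_1w$ and $[h\varphi_1]_+=h_0-t_1h_1-t_1h_0w$. This and two similar computations give
\begin{gather*}
D_{(1)}=1-m_{00},\\
D_{(2)}=1-m_{00}+t_1m_{01},\qquad D_{(1,1)}=1-m_{00}+t_0^{-1}m_{10}.
\end{gather*}
Now set every $t_c=1$. Then
\[G_{(2,1)}=\det\begin{pmatrix}1-m_{00}+m_{01}&-1+m_{00}-m_{10}+m_{11}\\ m_{00}&1+m_{10}\end{pmatrix}.\]
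The matrix involves $m_{11}$, whose box is not in $(2,1)$. However, $m_{00}m_{11}=m_{01}m_{10}$, and so
\[G_{(2,1)}=1+m_{01}+m_{10}-m_{00}^2=G_{(2)}+G_{(1,1)}-G_{(1)}^2,\]
in agreement with the Pieri rule. In the same way, $G_{(2,2)}=(1-m_{00})^2-m_{11}$. The first minor therefore becomes the relation
\[\bigl(1-G_{(1)}\bigr)\bigl(G_{(1)}^2-G_{(2,2)}\bigr)=\bigl(G_{(1)}-G_{(2)}\bigr)\bigl(G_{(1)}-G_{(1,1)}\bigr).\]
\qed
\end{example}

\begin{corollary}\label{cor:Buch}
Conjecture~\ref{conj:Buch} is true. It remains true for $\Gamma_\T$, with $\xi_\lambda$ in place of $G_\lambda$ and with coefficients in $R$.
\end{corollary}

The presentation also shows that the conjectured generating set is sharp.

\begin{corollary}\label{cor:sharp}
No nonempty rectangle can be omitted from the generators of $\Gamma$ or of $\Gamma_\T$. The ring $\Gamma$ is not a unique factorization domain, and hence not a polynomial ring. This persists after extending scalars to any field.
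\end{corollary}

For the maximal orthogonal and Lagrangian Grassmannians, the role of $G_\lambda$ is played by the series $GP_\lambda$ and $GQ_\lambda$ of T.~Ikeda-H.~Naruse \cite{IN}, indexed by strict partitions. We set their parameter $\beta$ to $-1$. Let $\Gamma_P$ and $\Gamma_Q$ be the $\Z$-spans of these series. Write $u_a:=1-x_a$, and define symmetric series $g_0,g_1,\ldots$ by
\begin{equation}\label{eqn:g}
g(w)=\sum_{i\geq0}g_iw^i:=\prod_{a\geq1}\frac{u_a-w}{1-u_aw}.
\end{equation}

\begin{theorem}\label{thm:shifted}
The $g_i$ are algebraically independent, and
\[\Gamma_P=\Z[g_0,g_1,g_2,\ldots],\qquad \Gamma_Q=\Z[g_ig_j:i,j\geq0].\]
\end{theorem}

Thus $\Gamma_Q$ is the coordinate ring of \emph{symmetric} matrices of rank at most one. That $\Gamma_P$ and $\Gamma_Q$ are closed under multiplication is due to E.~Clifford-H.~Thomas-A.~Yong \cite{CTY} and J.~Lewis-E.~Marberg \cite{LM}, respectively. Our proof does not assume it.

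\subsection{Organization}
Section~\ref{sec:structure} states the key recurrence and reduces Theorem~\ref{thm:main} to three facts about the determinants $D_\lambda$:
\begin{itemize}
\item[(1)] they satisfy the base case of the recurrence (Section~\ref{sec:base});
\item[(2)] they satisfy the recurrence (Section~\ref{sec:recurrence});
\item[(3)] they satisfy Theorem~\ref{thm:main}(II) (Section~\ref{sec:rectangles}).
\end{itemize}
In Section~\ref{sec:conjecture} we deduce the two corollaries and describe the coproduct. Section~\ref{sec:shifted} proves Theorem~\ref{thm:shifted} and can be read on its own.

\section{Structure of the proof of Theorem~\ref{thm:main}}\label{sec:structure}

For a partition $\mu$, restriction to the $\T$-fixed point indexed by $\mu$ gives an $R$-algebra homomorphism $\Gamma_\T\to R$, written $\xi\mapsto\xi|_\mu$. One has $\xi_\lambda|_\mu=K_{\lambda,\mu}^\mu$, and
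\begin{equation}\label{eqn:triangular}
\xi_\lambda|_\mu=0\ \text{ unless }\lambda\subseteq\mu,\qquad \xi_\mu|_\mu\neq0,\qquad \xi_\emptyset|_\mu=1.
\end{equation}
These facts are standard; see, e.g., \cite[\S4]{PY}. By (\ref{eqn:triangular}), the restrictions embed $\Gamma_\T$ as a subalgebra of $\prod_\mu R$.

Let $\lambda^+$ be the set of partitions obtained from $\lambda$ by adding a nonempty set of boxes, no two of which share a row or a column. Put
\[\wt\lambda:=\prod_{(i,j)\in\lambda}\frac{t_{j-i}}{t_{j-i+1}}=\prod_{p\geq1}\frac{t_{1-p}}{t_{\lambda_p-p+1}}.\]
We use the Chevalley formula of C.~Lenart-A.~Postnikov \cite[Corollary~8.2]{LP}, in the form recorded in the proof of \cite[Proposition~3.1]{PY}:
\begin{equation}\label{eqn:chevalley}
(1-\xi_{(1)})\,\xi_\lambda=\wt\lambda\sum_{\nu\in\lambda^+\cup\{\lambda\}}(-1)^{|\nu/\lambda|}\,\xi_\nu.
\end{equation}

\begin{proposition}[Key recurrence]\label{prop:key}
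Fix $\mu$. The values $y_\lambda=\xi_\lambda|_\mu$ satisfy
\begin{equation}\label{eqn:key}
(\wt\mu-\wt\lambda)\,y_\lambda=\wt\lambda\sum_{\nu\in\lambda^+}(-1)^{|\nu/\lambda|}\,y_\nu
\end{equation}
for all $\lambda$. They form the only solution in $R$ such that $y_\emptyset=1$ and $y_\lambda=0$ for all $\lambda\not\subseteq\mu$.
\end{proposition}
\begin{proof}
Take $\lambda=\mu$ in (\ref{eqn:chevalley}) and restrict to $\mu$. By (\ref{eqn:triangular}), this shows $(1-\xi_{(1)})|_\mu=\wt\mu$. Restricting (\ref{eqn:chevalley}) for arbitrary $\lambda$ now gives (\ref{eqn:key}).

If $\lambda\subsetneq\mu$, then $\wt\lambda\neq\wt\mu$. By induction on $|\mu/\lambda|$, a solution supported on $\{\lambda\subseteq\mu\}$ is therefore determined by $y_\mu$. So, over the fraction field of $R$, such solutions form a space of dimension at most one. This space contains $(\xi_\lambda|_\mu)_\lambda$, and the condition $y_\emptyset=1$ fixes the scalar.
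\end{proof}

Next we define restrictions of elements of $\Seg$. Write $s_c:=t_c^{-1}$ and
\[f_\mu(w):=\prod_{a\geq1}\frac{w-s_{\mu_a-a+1}}{w-s_{1-a}}.\]
All but finitely many factors equal $1$. For $\Phi\in\Seg$, obtain $\Phi|_\mu\in R$ by substituting
\begin{equation}\label{eqn:substitution}
\begin{split}
b(w)&\mapsto\text{the expansion of $f_\mu$ at $0$},\\
h(w)&\mapsto\text{the expansion of $1/f_\mu$ at $\infty$}.
\end{split}
\end{equation}
This defines an $R$-algebra homomorphism ${\tt res}:\Seg\to\prod_\mu R$.

\begin{lemma}\label{lem:injective}
The map ${\tt res}$ is injective.
\end{lemma}
\begin{proof}
The substitution (\ref{eqn:substitution}) sends $h_0$ to $1$. Setting $h_0=1$ is injective on $\Seg$, since each monomial of $\Seg$ has as many $h$'s as $b$'s. So it suffices to show that a nonzero $\Phi\in R[b_0,\ldots,b_d,h_1,\ldots,h_d]$ is nonzero at some $\mu$.

Let $n=2d+1$. Choose $c_1>\cdots>c_n\geq1$ such that no $t_{c_a}$ occurs in $\Phi$, and put $\mu_a:=c_a+a-1$ for $1\leq a\leq n$. Let $\F$ be the field generated by the other $t_c$'s. The elementary symmetric polynomials $e_1,\ldots,e_n$ in $s_{c_1},\ldots,s_{c_n}$ are algebraically independent over $\F$. We have
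\[f_\mu=\frac{w^n-e_1w^{n-1}+\cdots+(-1)^ne_n}{Q(w)},\]
where $Q\in\F[w]$ is monic of degree $n$ and $Q(0)\neq0$.

Hence the values of $b_0,\ldots,b_d$ are obtained from $e_n,\ldots,e_{d+1}$ by an invertible triangular matrix over $\F$. For $1\leq j\leq d$, the value of $h_j$ is $\pm e_j$ plus an element of $\F[e_1,\ldots,e_{j-1}]$. These $n$ values thus generate $\F[e_1,\ldots,e_n]$. So they are algebraically independent over $\F$, and $\Phi$ does not vanish at $\mu$.
\end{proof}

Here is the rest of the argument. Proposition~\ref{prop:base} shows that $y_\lambda=D_\lambda|_\mu$ satisfies the two side conditions of Proposition~\ref{prop:key}. Since $m_{00}|_\mu=f_\mu(0)=\wt\mu$, Proposition~\ref{prop:Drec} shows that it satisfies (\ref{eqn:key}). Therefore
\begin{equation}\label{eqn:res}
{\tt res}(D_\lambda)=\xi_\lambda\quad\text{for all $\lambda$}.
\end{equation}
In particular, ${\tt res}(\Seg)\supseteq\Gamma_\T$.

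Part (II) of Theorem~\ref{thm:main} is proved in Section~\ref{sec:rectangles}, directly from (\ref{eqn:D}). It implies that the $D_\lambda$ generate $\Seg$ as an $R$-algebra. Since $\Gamma_\T$ is a ring, (\ref{eqn:res}) gives ${\tt res}(\Seg)\subseteq\Gamma_\T$. By Lemma~\ref{lem:injective}, ${\tt res}:\Seg\to\Gamma_\T$ is an isomorphism. Its inverse sends $\xi_\lambda$ to $D_\lambda$, which is part (I). \qed

\section{The base case of the recurrence}\label{sec:base}

\begin{proposition}\label{prop:base}
We have $D_\emptyset=1$. If $\lambda\not\subseteq\mu$, then $D_\lambda|_\mu=0$.
\end{proposition}
\begin{proof}
The first claim is clear. For the second, choose $r$ with $\lambda_r>\mu_r$. Take $\ell$ at least as large as the lengths of $\lambda$ and $\mu$. We work over the fraction field of $R$.

Under (\ref{eqn:substitution}), $[h\varphi_p]_+$ becomes the polynomial part of the rational function $\varphi_p/f_\mu$. Hence $\N(\varphi_p)$ becomes the expansion at $0$ of
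\begin{equation}\label{eqn:principal}
f_\mu\cdot\bigl(\text{the sum of the principal parts of $\varphi_p/f_\mu$ at its finite poles}\bigr).
\end{equation}
Up to a unit of $R$,
\[\frac{\varphi_p}{f_\mu}=\frac{w^{p-1}\prod_{c=1-\ell}^{\lambda_p-p}(w-s_c)}{\prod_{a=1}^{\ell}(w-s_{\mu_a-a+1})}.\]
The factors of the denominator are distinct. If $p\leq r\leq a\leq\ell$, then
\[1-\ell\leq\mu_a-a+1\leq\mu_r-r+1\leq\lambda_r-r\leq\lambda_p-p,\]
so the $a$-th factor cancels.

Thus, for $p\leq r$, the function (\ref{eqn:principal}) lies in the span of the $r-1$ functions $f_\mu/(w-s_{\mu_a-a+1})$ with $a<r$. So the first $r$ rows of the matrix in (\ref{eqn:D}) become linearly dependent.
\end{proof}

\section{The determinants satisfy the recurrence}\label{sec:recurrence}

\begin{proposition}\label{prop:Drec}
For each partition $\lambda$, we have in $\Seg$ that
\[m_{00}\,D_\lambda=\wt\lambda\sum_{\nu\in\lambda^+\cup\{\lambda\}}(-1)^{|\nu/\lambda|}D_\nu.\]
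\end{proposition}
\begin{proof}
Write $\lambda=(\lambda_1,\ldots,\lambda_\ell)$ with $\lambda_\ell=0$. We evaluate
\[E:=\det\Bigl([w^{q-1}]\,\N(w\varphi_p)\Bigr)_{1\leq p,q\leq\ell}\]
in two ways.

\smallskip
\noindent{\sf First evaluation:}
Increasing $\lambda_p$ by one replaces $\varphi_p$ with
\[\varphi_p^+:=\varphi_p-t_{\lambda_p-p+1}\,w\varphi_p.\]
For $I\subseteq\{1,\ldots,\ell\}$, let $\lambda+I$ be the sequence obtained by increasing $\lambda_p$ by one for each $p\in I$. By multilinearity,
\begin{equation}\label{eqn:first}
\Bigl(\prod_{p=1}^\ell t_{\lambda_p-p+1}\Bigr)E=\sum_I(-1)^{|I|}D_{\lambda+I}.
\end{equation}

Call $I$ {\bf bad} if there is a $p$ with $\lambda_p=\lambda_{p+1}$ and $p+1\in I$. For bad $I$, take the largest such $p$. Change $I$ by inserting $p$ if it is absent and deleting $p$ if it is present. This preserves the largest such $p$, so it is a sign-reversing involution on the bad sets.

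Since $\lambda_p=\lambda_{p+1}$, we have $\varphi_{p+1}^+=w\varphi_p$. So the involution alters row $p$ of the matrix by a multiple of row $p+1$, and it preserves $D_{\lambda+I}$. The bad terms of (\ref{eqn:first}) therefore cancel. The remaining sequences $\lambda+I$ are exactly the elements of $\lambda^+\cup\{\lambda\}$.

\smallskip
\noindent{\sf Second evaluation:}
Let $\gamma_p$ be the coefficient of $w^{-1}$ in the expansion of $h\varphi_p$ at $\infty$. Then $[hw\varphi_p]_+=w[h\varphi_p]_++\gamma_p$, and so
\begin{equation}\label{eqn:commute}
\N(w\varphi_p)=w\,\N(\varphi_p)-\gamma_p\,b(w).
\end{equation}
As $\lambda_\ell=0$, the series $w\,\N(\varphi_\ell)=w\varphi_\ell$ is divisible by $w^\ell$. The last row of the matrix of $E$ is thus $-\gamma_\ell\,(b_0,\ldots,b_{\ell-1})$, where
\[\gamma_\ell=(-1)^\ell\,h_0\prod_{p=1}^{\ell}t_{1-p}^{-1}.\]

Consequently, in the other rows we may drop the second term of (\ref{eqn:commute}) without changing $E$. Those rows then vanish in the first column. In the remaining columns they form the matrix of $D_{(\lambda_1,\ldots,\lambda_{\ell-1})}=D_\lambda$. Expanding along the first column gives
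\[E=(-1)^{\ell}\gamma_\ell\,b_0\,D_\lambda=m_{00}\,D_\lambda\prod_{p=1}^{\ell}t_{1-p}^{-1}.\]
Substituting this into (\ref{eqn:first}) proves the proposition.
\end{proof}

\section{Rectangles}\label{sec:rectangles}

Fix a partition $\lambda$ with exactly $\ell$ nonzero parts. The matrix in (\ref{eqn:D}) is $U-V$, where
\[U_{pq}:=[w^{q-1}]\,\varphi_p,\qquad V_{pq}:=[w^{q-1}]\,b(w)[h\varphi_p]_+.\]
By (F.1), $U$ is upper unitriangular with entries in $R$. Put $C:=VU^{-1}$. Then
\begin{equation}\label{eqn:fredholm}
D_\lambda=\det(1-C)=\sum_{I\subseteq\{1,\ldots,\ell\}}(-1)^{|I|}\det(C_{pq})_{p,q\in I}.
\end{equation}

By (F.2), $[h\varphi_p]_+$ involves only those $h_j$ with $j<\lambda_p$. The entry $V_{pq}$ involves only those $b_i$ with $i<q$. Moreover, column $q$ of $C$ is column $q$ of $V$ plus an $R$-linear combination of earlier columns. Hence
\begin{equation}\label{eqn:entries}
C_{pq}\in{\rm span}_R\{b_ih_j: i<q,\ j<\lambda_p\}.
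\end{equation}

As Example~\ref{exa:small} shows, individual matrix entries need not lie in $\Seg_\lambda$. The rank one condition corrects this in the determinant.

\begin{lemma}[Support]\label{lem:support}
$D_\lambda\in\Seg_\lambda$.
\end{lemma}
\begin{proof}
Consider a term $\prod_{p\in I}C_{p,\sigma(p)}$ of (\ref{eqn:fredholm}), where $\sigma$ permutes $I$. Expand it into monomials using (\ref{eqn:entries}). For each $p\in I$, the factor from \emph{column} $p$ supplies some $b_{i_p}$ with $i_p<p$. The factor from \emph{row} $p$ supplies some $h_{j_p}$ with $j_p<\lambda_p$. So the monomial equals $\prod_{p\in I}m_{i_pj_p}$. The box $(i_p+1,j_p+1)$ is weakly northwest of $(p,\lambda_p)$, and so belongs to $\lambda$.
\end{proof}

\begin{lemma}[Triangularity]\label{lem:triangular}
Let $\rho$ be a rectangle with $\ell\geq1$ rows and $r\geq1$ columns. Let $\rho^-$ be $\rho$ with its southeast box removed. Then
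\[D_\rho+\kappa_\ell\,m_{\ell-1,r-1}\in\Seg_{\rho^-},\]
where $\kappa_\ell\in R$ is the unit from {\normalfont (F.2)}.
\end{lemma}
\begin{proof}
The polynomial $D_\rho=\det(U-V)$ involves only $b_0,\ldots,b_{\ell-1}$ and $h_0,\ldots,h_{r-1}$. The variable $b_{\ell-1}$ occurs only in the last column of $V$. So $D_\rho$ has degree at most one in $b_{\ell-1}$.

By (F.2), $h_{r-1}$ occurs in $[h\varphi_p]_+$ only in the constant term, and there with coefficient $\kappa_p$. Hence the coefficient of $h_{r-1}$ in $V$ is the rank one matrix $(\kappa_pb_{q-1})_{p,q}$. So $D_\rho$ also has degree at most one in $h_{r-1}$.

Consider a monomial of $D_\rho$. It has $d$ factors $b_i$ and $d$ factors $h_j$, for some $d$. Any matching of the former with the latter writes it as a product of $m_{ij}$'s attached to boxes of $\rho$. Each of $b_{\ell-1}$ and $h_{r-1}$ appears at most once. We can therefore avoid matching these two with each other, unless $d=1$ and the monomial is $m_{\ell-1,r-1}$. Every other monomial thus lies in $\Seg_{\rho^-}$.

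Finally, the degree one part of $D_\rho$ is $-{\rm tr}\,C$. Among the diagonal entries, only $C_{\ell\ell}$ involves $b_{\ell-1}$. The coefficient of $b_{\ell-1}h_{r-1}$ in $C_{\ell\ell}$ is the same as in $V_{\ell\ell}$, namely $\kappa_\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(II)]
The first assertion is Lemma~\ref{lem:support}. That lemma also gives $D_\rho\in\Seg_\rho\subseteq\Seg_\lambda$ for each rectangle $\rho\subseteq\lambda$.

Conversely, suppose $m_{ij}$ is attached to a box of $\lambda$. Let $\rho\subseteq\lambda$ be the rectangle having this box as its southeast corner. By Lemma~\ref{lem:triangular}, $m_{ij}$ lies in $\Seg_{\rho^-}[D_\rho]$. By induction on $i+j$, it is a polynomial over $R$ in the $D_{\rho'}$ for rectangles $\rho'\subseteq\rho$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Proof of the conjecture from \texorpdfstring{\cite{Buch}}{[Buch]}}\label{sec:conjecture}

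Theorem~\ref{thm:main} and Lemma~\ref{lem:triangular} are preserved by the base change $R\to\Z$ that sends each $t_c$ to $1$. So each argument below applies to both $\Gamma_\T$ and $\Gamma$. We identify $\Gamma_\T$ with $\Seg$.

\begin{proof}[Proof of Corollary~\ref{cor:Buch}]
Part (A) is immediate from Theorem~\ref{thm:main}.

For (B), let $\lambda$ be a hook. The $|\lambda|$ generators of $\Seg_\lambda$ have the form $b_0h_j$ or $b_ih_0$, and they are algebraically independent. There are exactly $|\lambda|$ nonempty rectangles in $\lambda$, each a single row or a single column. By Theorem~\ref{thm:main}(II), their classes generate $\Seg_\lambda$. Comparing transcendence degrees shows that they too are algebraically independent. Any finite set of rows and columns fits inside a hook, so (B) follows.

For (C), the previous paragraph shows that rows and columns generate all $m_{0j}$ and $m_{i0}$. Now use $m_{00}=1-\xi_{(1)}$ and $m_{ij}=m_{i0}m_{0j}/m_{00}$.
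\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sharp}]
Use the grading of $\Seg$. By Lemma~\ref{lem:triangular}, the degree one parts of the $D_\rho$, for nonempty rectangles $\rho$, are linearly independent. The degree one part of a polynomial in some of the $D_\rho$ is a linear combination of their degree one parts. So no $D_\rho$ is a polynomial in the others.

Over $\Z$ or over a field, the Segre ring is a graded domain whose degree zero part is the ground ring. The $m_{ij}$ form a basis of its degree one part. They are therefore irreducible and pairwise non-associate. The identity $m_{00}m_{11}=m_{01}m_{10}$ then violates unique factorization.
\end{proof}

It remains to say which symmetric series the $m_{ij}$ are. Recall that $u_a=1-x_a$, and that the coproduct of $\Gamma$ comes from splitting the variables $x_a$ into two alphabets \cite{Buch}.

\begin{proposition}\label{prop:series}
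In $\Gamma$ we have
\begin{equation}\label{eqn:series}
\sum_{i,j\geq0}m_{ij}\,w^iz^j=\prod_{a\geq1}\frac{(u_a-w)(1-z)}{(1-w)(1-u_az)}.
\end{equation}
Consequently,
\[\Delta(m_{ij})=\sum_{i'\leq i,\ j'\leq j}m_{i'j'}\otimes m_{i-i',j-j'}.\]
\end{proposition}
\begin{proof}
Set every $t_c=1$, and use $\ell$ variables, where $\ell$ is at least the length of $\lambda$. Let $A(w):=\prod_{a\leq\ell}(u_a-w)$ and $f:=A(w)/(1-w)^\ell$. Make the substitution (\ref{eqn:substitution}) with $f$ in place of $f_\mu$. It sends the left side of (\ref{eqn:series}) to $f(w)/f(1/z)$, which is the right side. So it suffices to show that it sends $D_\lambda$ to $G_\lambda(x_1,\ldots,x_\ell)$.

We have $\varphi_p/f=B_p/A$, where $B_p:=w^{p-1}(1-w)^{\lambda_p+\ell-p}$. Hence $\N(\varphi_p)$ becomes $(1-w)^{-\ell}\,\overline{B}_p$, where $\overline{B}_p$ is the remainder of $B_p$ modulo $A$. Multiplication by $(1-w)^{-\ell}$ is unitriangular on coefficients, and $\overline{B}_p(u_a)=B_p(u_a)$. Thus $D_\lambda$ becomes
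\[\det\bigl([w^{q-1}]\overline{B}_p\bigr)=\frac{\det\bigl(B_p(u_a)\bigr)}{\det\bigl(u_a^{q-1}\bigr)}
=\frac{\det\bigl(x_a^{\lambda_p+\ell-p}(1-x_a)^{p-1}\bigr)}{\prod_{a<a'}(x_a-x_{a'})}.\]
This is the bialternant formula for $G_\lambda(x_1,\ldots,x_\ell)$; see \cite[\S2]{IN}.
\end{proof}

Hence, for a field $\F$, the ring homomorphisms $\Gamma\to\F$ correspond bijectively to the power series in $\F[[w,z]]$ that factor as a series in $w$ times a series in $z$. Convolution of homomorphisms corresponds to multiplication of series.

\section{Proof of Theorem~\ref{thm:shifted}}\label{sec:shifted}

\subsection{Background}
We recall three results of \cite[\S\S2, 3, 9]{IN}. They are stated there over $\Z[\beta]$. The versions below follow by setting $\beta=-1$, and for (IN.2) by first rescaling $x_a\mapsto-\beta x_a$. Let $F_\lambda$ denote either $GP_\lambda$ or $GQ_\lambda$, restricted to $n$ variables and viewed as a polynomial in $u=(u_1,\ldots,u_n)$. It is zero if $\lambda$ has more than $n$ parts.

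\begin{itemize}
\item[(IN.1)] We have $F_\emptyset=1$. For a strict partition $(p,\lambda)$ with first part $p\geq1$,
\[F_{(p,\lambda)}(u)=\sum_{a=1}^n\psi_p(u_a)\prod_{a'\neq a}\frac{1-u_au_{a'}}{1-u_a/u_{a'}}\cdot F_\lambda(u\setminus u_a).\]
Here $\psi_p(z)=(1-z)^p$ for $GP$, and $\psi_p(z)=(1+z)(1-z)^p$ for $GQ$. This is the defining sum over $S_n$, grouped by the image of $1$.

\item[(IN.2)] Call a symmetric polynomial $F\in\Z[u_1,\ldots,u_n]$ {\bf supersymmetric} if $F(v,v^{-1},u_3,\ldots,u_n)$ is independent of $v$. The $GP_\lambda$ with at most $n$ parts form a $\Z$-basis of the supersymmetric polynomials. The $GQ_\lambda$ with at most $n$ parts form a $\Z$-basis of those supersymmetric $F$ for which $F-F|_{u_1=1}$ is divisible by $1-u_1^2$. Equivalently, $F|_{u_1=-1}=F|_{u_1=1}$.

\item[(IN.3)] $F_\lambda$ is the generating function for set-valued shifted tableaux of shape $\lambda$ in the alphabet $1'<1<2'<2<\cdots$. A tableau $T$ with $|T|$ entries has sign $(-1)^{|T|-|\lambda|}$. For $GP$, primes are forbidden on the diagonal.
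\end{itemize}

In $n$ variables, we let $g(w)$ denote the product (\ref{eqn:g}) over $a\leq n$. For $i<n$, the coefficient $g_i$ equals $(-1)^ie_{n-i}(u)$ plus terms of degree at least two in the elementary symmetric polynomials. By the Jacobian criterion, $g_0,\ldots,g_{n-1}$ are algebraically independent. Letting $n$ grow proves the first assertion of Theorem~\ref{thm:shifted}.

\subsection{Schubert classes are polynomials in the \texorpdfstring{$g_i$}{g}}

\begin{lemma}\label{lem:shiftedpoly}
For each strict $\lambda$ there is an integer polynomial $\Phi_\lambda$, independent of $n$, with $F_\lambda=\Phi_\lambda(g_0,g_1,\ldots)$. For $GQ$, every monomial of $\Phi_\lambda$ has even degree.
\end{lemma}
\begin{proof}
We induct on the number of parts. Assume $\Phi_\lambda$ exists. Let $Y(z)$ be its value on the coefficients of
\[g(w)\,\frac{1-zw}{z-w},\]
expanded as a series in $w$. Then $Y\in\Z[g_0,g_1,\ldots][z^{-1}]$ and $Y(u_a)=F_\lambda(u\setminus u_a)$. Consider
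\[\Theta:=\frac{\psi_p(z)}{z(1-z^2)}\cdot\frac{g_0}{g(z)}\cdot Y(z)\,dz,
\qquad\text{where}\quad\frac{g_0}{g(z)}=\prod_a\frac{1-u_az}{1-z/u_a}.\]
The residue of $\Theta$ at $u_a$ is the negative of the $a$-th term in (IN.1). There is no pole at $z=1$, since $\psi_p(1)=0$. So $F_{(p,\lambda)}$ is the sum of the residues at $-1$, $\infty$ and $0$.

Since $g(-1)=1$, the residue at $-1$ is an integer multiple of $g_0Y(-1)$. Since $1/g(z)=g(1/z)$, the residue at $\infty$ is an integer polynomial in the $g_i$. The residue at $0$ is an integer polynomial in the $g_i$ and $g_0^{-1}$. None of these expressions depends on $n$. Hence
\[g_0^e\,F_{(p,\lambda)}=\Psi(g_0,g_1,\ldots)\]
for some $e\geq0$ and some integer polynomial $\Psi$, both independent of $n$.

Take $e$ minimal, and suppose $e>0$. Let $\tilde g$ be the series (\ref{eqn:g}) for $u_2,\ldots,u_n$. Setting $u_1=0$ turns $g(w)$ into $-w\tilde g(w)$. Since $F_{(p,\lambda)}$ is a polynomial in $u$, we get $\Psi(0,-\tilde g_0,-\tilde g_1,\ldots)=0$ for every $n$. By algebraic independence, $\Psi$ is divisible by its first variable. This contradicts minimality, so $e=0$.

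Finally, setting $u_1=\pm1$ turns $g$ into $\pm\tilde g$. For $GQ$, (IN.2) therefore gives $\Phi_\lambda(\tilde g)=\Phi_\lambda(-\tilde g)$ for every $n$. So $\Phi_\lambda$ is even.
\end{proof}

\subsection{Polynomials in the \texorpdfstring{$g_i$}{g} have finite expansions}

\begin{lemma}\label{lem:degree}
In $n$ variables, let $F=\sum_\lambda c_\lambda F_\lambda$, summed over strict partitions with at most $n$ parts. If $F$ has degree at most $d$ in $x_1$, then $c_\lambda=0$ whenever $\lambda_1>d$.
\end{lemma}
\begin{proof}
Put $\epsilon=0$ for $GP$ and $\epsilon=1$ for $GQ$. In a tableau from (IN.3), the letter $1$ can occur only in the first row, and $1'$ only in the first box. So $F_\lambda$ has degree at most $\lambda_1+\epsilon$ in $x_1$.

Up to sign, the lowest-degree part of the coefficient of $x_1^{\lambda_1+\epsilon}$ is the ordinary Schur $P$- or $Q$-polynomial of shape $(\lambda_2,\lambda_3,\ldots)$ in $x_2,\ldots,x_n$. For fixed $\lambda_1$, these polynomials are linearly independent. So if $p\geq1$ is the largest first part with a nonzero coefficient, then $F$ has degree exactly $p+\epsilon$ in $x_1$.
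\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shifted}]
Lemma~\ref{lem:shiftedpoly} gives both inclusions ``$\subseteq$''.

Conversely, let $F$ be an integer polynomial in the $g_i$. In $n$ variables it is supersymmetric, because the factors of (\ref{eqn:g}) for $v$ and $v^{-1}$ are reciprocal. Since $g_i$ has degree at most $i+1$ in $x_1$, the degree of $F$ in $x_1$ is bounded by some $d$ that does not depend on $n$.

By (IN.2) and Lemma~\ref{lem:degree}, $F$ is an integer combination of the finitely many $GP_\lambda$ with $\lambda_1\leq d$. These $\lambda$ have at most $d$ parts. Setting $x_n=0$ shows that the coefficients are the same for all $n\geq d$. Hence $F\in\Gamma_P$.

If $F$ is even in the $g_i$, then also $F|_{u_1=-1}=F|_{u_1=1}$. The same argument then shows $F\in\Gamma_Q$. The even polynomials are exactly those generated by the products $g_ig_j$.
\end{proof}

\end{document}
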